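# One voting rule suffices: a short proof of the complexity of control against manipulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fitzsimmons, Hemaspaandra and Hemaspaandra proved that electoral control against opposing manipulators can be complete for coDP, $\Sigma_2^p$, $\Pi_2^p$ or $\Pi_3^p$, depending on the type of control and the order of play. Their proof builds six election systems and four complemented variants. We prove their whole completeness theorem with one two-clause system and one fixed pattern of voters. We then settle the cases that their theorem leaves open. In those cases, two of their upper bounds can be lowered, and one is false unless the polynomial hierarchy collapses.

## 1. The problems

We use the model of [FHH]. An *election system* maps a set $C$ of named candidates and a multiset $V$ of ballots to a possibly empty set of winners. Ballots are linear orders, always restricted to the candidates present. Voters are listed one by one in the input. Call a system *easy* if its winners can be computed in polynomial time.

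A *chair* wants a designated candidate to be a winner (*constructive* control) or not to be a winner (*destructive* control). The chair makes one move of a fixed type [BTT, HHR07].

- **AC, DC, AV, DV.** Add candidates from a pool, delete candidates, add voters from a pool, or delete voters, up to a given limit. In destructive DC the designated candidate may not be deleted.
- **PV.** Partition the voters into two parts. Each part holds an election on $C$, and the survivors meet in a runoff.
- **RPC.** Partition the candidates into $(C_1,C_2)$. An election is held on each part, and the survivors meet in a runoff.
- **PC.** This is like RPC, except that all of $C_2$ goes directly to the runoff.

Parts may be empty, and all voters vote in the runoff. Under the tie rule **TP**, all first-round winners survive. Under **TE**, only a sole winner survives.

Some voters are *sincere* and have fixed ballots. The others are *manipulators*, who choose their ballots to defeat the chair. We ask whether the chair can force success when moving first (**CF**), or when the manipulators move first (**MF**). With **revoting**, the manipulators may cast new ballots in the runoff.

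All reductions are polynomial-time many-one reductions. We use only two standard facts.

- Deciding the truth of quantified Boolean formulas with block prefix $\exists\forall$, $\forall\exists$ or $\forall\exists\forall$ is complete for $\Sigma_2^p$, $\Pi_2^p$ or $\Pi_3^p$, respectively [St, Wr].
- The class coDP consists of the unions of an NP set and a coNP set. Deciding whether "$\psi$ is satisfiable or $\chi$ is a tautology" is coDP-complete. This is the complement of SAT-UNSAT [PY], with one formula negated.

## 2. Previous work and what is new

**Theorem 1.** *For every easy system, each problem below, constructive or destructive, belongs to the class shown. There is one easy system $\mathcal E$ for which all of them are complete for these classes.*

| Move | CF | CF, revoting | MF | MF, revoting |
|---|---|---|---|---|
| AC, DC, AV | $\Sigma_2^p$ | n/a | $\Pi_2^p$ | n/a |
| DV | coDP | n/a | $\Pi_2^p$ | n/a |
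| PV-TE | $\Sigma_2^p$ | $\Sigma_2^p$ | $\Pi_2^p$ | $\Pi_2^p$ |
| PV-TP | $\Sigma_2^p$ | $\Sigma_2^p$ | $\Pi_2^p$ | $\Pi_3^p$ |

**What was known.** These upper bounds are from [FHH, Theorem 4.1]. The main completeness theorem of that paper, Theorem 4.2, covers 24 of these 32 problems, namely all but destructive PV. It allows the system to depend on the problem. Its proof consists of fifteen hardness theorems, and its authors describe the third-level construction as "lengthy and difficult." We know of no later simplification.

**What is simpler here.** The voter-control systems of [FHH] check that the chair has selected a well-formed encoding of an assignment. They also have to locate the manipulator's ballot among the anonymous ballots. These checks vary with the type of control.

We need neither check. Two vote thresholds read an assignment from *every* multiset of ballots. In addition, one rival candidate $q$ wins whenever the formula fails. This handles the destructive cases together with the constructive ones, and lets the argument for adding voters serve for partitioning voters too.

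We keep three ideas from [FHH]: writing a formula into candidate names, reading bits from comparisons with a fixed candidate, and carrying assignments into the runoff through the survivors. The coDP upper bound also follows their argument. No result of [FHH] is assumed. Sections 3 and 4 contain the entire proof of Theorem 1.

**The remaining cases.** For PC and RPC, [FHH] states general upper bounds without matching lower bounds. Section 5, which is not needed for Theorem 1, settles these cases.

**Theorem 2.** *For every easy system, the PC and RPC problems are in $\Sigma_2^p$ for CF, with or without revoting, and in $\Pi_2^p$ for MF. For MF with revoting:*

1. *constructive PC-TE, PC-TP and RPC-TP are in $\Pi_3^p$;*
2. *constructive RPC-TE and all four destructive problems are in $\Pi_2^p$.*

*There is one easy system for which all these problems, and all those of Theorem 1, are complete for the stated classes.*

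For MF with revoting, Table 1 of [FHH] lists $\Pi_3^p$ for every TP problem and $\Pi_2^p$ for every TE problem. Theorem 2 lowers the bounds for destructive PC-TP and RPC-TP. It also shows that the listed bound for constructive PC-TE fails unless $\Pi_2^p=\Pi_3^p$. That entry plays no part in their completeness theorem.

## 3. Upper bounds

Fix an easy system. Once the move and all ballots are given, the outcome can be computed in polynomial time. The problems have these forms:

- CF, with or without revoting: $\exists\,\text{move}\ \forall\,\text{ballots}$. This is in $\Sigma_2^p$.
- MF: $\forall\,\text{ballots}\ \exists\,\text{move}$. This is in $\Pi_2^p$.
- MF with revoting: $\forall\,\text{ballots}\ \exists\,\text{move}\ \forall\,\text{new ballots}$. This is in $\Pi_3^p$.

In PV-TE and RPC-TE, the runoff has at most two candidates. There are then only polynomially many multisets of new ballots. Trying them all removes the last quantifier and gives $\Pi_2^p$.

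For DV with CF, suppose that a successful move deletes a sincere voter $v$ and keeps a manipulator. Delete that manipulator instead of $v$. The move remains successful, because the manipulator could have cast $v$'s ballot. Repeating this, we see that the chair can succeed if and only if it can do so in one of two ways.

- It deletes only manipulators. Such a move is determined by the number deleted. So this is a disjunction of polynomially many coNP conditions, which is in coNP.
- It deletes all manipulators, and possibly other voters. This condition is in NP.

Hence the problem is in coDP. All these arguments apply equally to approval ballots.

## 4. Lower bounds for Theorem 1

### 4.1 The system and the voters

Let $\Phi(X,Y,Z,s)$ be a formula with disjoint sets of variables $X,Y,Z$ and one further variable $s$. We identify an assignment with its set of true variables, and we omit unused arguments.

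The candidates associated with $\Phi$ are $p,q,r$ and the members of $X\cup Y\cup Z$. Each candidate's name also records $\Phi$ and the lists $X,Y,Z$. Put
$$K=\{p,q\}\cup Z .$$

Consider an election $(C,V)$. Unless its candidates are all associated with the same $\Phi$, nobody wins. A ballot *supports* the candidates that it ranks above $p$. Let $N_j$ be the set of candidates supported by at least $j$ ballots, with $N_j=\emptyset$ if $p\notin C$. The system $\mathcal E$ has two clauses.

> **Relay.** If $r\in C$, the winners are $(K\cap C)\cup(X\cap N_1)\cup(Y\cap N_3)$.
>
> **Test.** If $r\notin C$, then $p$ is the sole winner if $C=\{p\}$, or if $K\subseteq C$ and
> $$\Phi\bigl(X\cap C,\ Y\cap N_3,\ Z\cap N_1,\ s\bigr)$$
> holds, where $s$ is true exactly when $|V|>3|Y|$. Otherwise $q$ is the sole winner, or nobody wins if $q\notin C$.

This system is easy.

Every reduction in this section uses the same voters. There is one manipulator $m$. The sincere voters form a multiset $S$ containing three ballots $y>p>\cdots$ for each $y\in Y$. The designated candidate is $p$ in constructive problems and $q$ in destructive ones.

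Only $m$ can support members of $X\cup Z$, and $m$ can support any subset of them. For $B\subseteq Y$, let $S_B\subseteq S$ contain all three ballots for each $y\in B$ and one ballot for each $y\in Y\setminus B$. In an election containing $p$:

$$\text{if the sincere voters are } S_B,\text{ then } Y\cap N_3=B\cap C. \tag{$*$}$$

This holds whether or not $m$ takes part and however $m$ votes, since $m$ adds at most one supporter to each candidate. Note that $S=S_Y$. The remaining voters $S-S_B$ support no member of $X\cup Z$, and support each member of $Y$ at most twice.

### 4.2 The second level: AC, DC, AV and PV

Given $\varphi(Y,Z_0)$, take a fresh variable $t$ and set
$$X=\emptyset,\qquad Z=Z_0\cup\{t\},\qquad \Phi=\neg t\vee\varphi .$$
We will quantify $Z$ universally, so replacing $\varphi$ by $\Phi$ changes the truth of neither the $\exists\forall$ sentence nor the $\forall\exists$ sentence. Note that $Z\neq\emptyset$ and that $\Phi(\emptyset,\emptyset)$ is true.

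Use the candidates $K\cup Y$. For AC, the pool is $Y$ and the limit is $|Y|$. For DC, the limit is $|Y|$. For AV, the pool is $S$ and the limit is $|S|$.

**Lemma.** *The following hold for AC, DC, AV and PV, with either goal, either tie rule, and with or without revoting.*

(a) *For each $B\subseteq Y$, the chair has a move that succeeds whenever $\Phi(B,D)$ is true, where $D$ is the part of $Z$ supported by $m$'s first ballot.*

(b) *For each move, there is a set $B\subseteq Y$ such that, whenever $\Phi(B,D)$ is false, $m$ defeats the move by supporting exactly $D$ throughout.*

*Proof.* (a) In AC and DC, make the candidate set $K\cup B$. In AV, add $S_B$. By $(*)$, $p$ is the sole winner.

In PV, use the partition $(S_B+m,\ S-S_B)$. The first part elects $p$, as in AV. The second elects $p$ because $\Phi(\emptyset,\emptyset)$ is true. So $p$ is alone in the runoff and wins it.

(b) In AC and DC, let $C$ be the resulting candidate set, and put $B=Y\cap C$. We have $|C|\ge|K|$, so $C\ne\{p\}$. Either $K\not\subseteq C$, or the test evaluates $\Phi(B,D)$, which is false. So $p$ loses. In the destructive problem $q$ is still present, so $q$ wins.

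In AV and PV, let $B$ consist of those $y$ whose three sincere supporters are all placed in the election with $m$. That election has sole winner $q$, which settles AV. In PV, the runoff is then on $\{q\}$ or $\{p,q\}$. Neither set contains $K$, so $q$ is its sole winner. ∎

By the lemma, the chair can force success under CF if and only if $\exists B\,\forall D\ \Phi(B,D)$. It can do so under MF if and only if $\forall D\,\exists B\ \Phi(B,D)$. This proves hardness for every $\Sigma_2^p$ and $\Pi_2^p$ entry outside the DV row.

### 4.3 Deleting voters

Again take $X=\emptyset$ and the candidates $K\cup Y$. Allow all $3|Y|+1$ voters to be deleted. Then $s$ is true exactly when nobody is deleted. With either goal, the chair succeeds exactly when $\Phi$ evaluates to true.

**CF.** Given $\psi(Y)$ and $\chi(Z)$, let
$$\Phi=(s\wedge\chi)\vee(\neg s\wedge\psi).$$
Deleting nobody forces success exactly when $\chi$ is a tautology. Any other move can succeed only if $\psi$ is satisfiable. If $\psi(B)$ is true, then keeping just $S_B$ does succeed. So the problem is coDP-hard.

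**MF.** Given $\varphi(Y,Z_0)$, let $Z=Z_0\cup\{t\}$ with $t$ fresh, and let
$$\Phi=(t\wedge\varphi)\vee(\neg t\wedge s).$$
Suppose that $\forall D\,\exists B\ \varphi(B,D)$. If $m$ does not support $t$, the chair succeeds by deleting nobody. Otherwise, let $D$ be the part of $Z_0$ that $m$ supports. The chair succeeds by keeping $S_B+m$, where $\varphi(B,D)$ is true.

Suppose instead that some $D$ makes $\varphi(B,D)$ false for every $B$. Let $m$ support exactly $D\cup\{t\}$. If $m$ is kept, then $t$ is true and $\varphi$ is false. If $m$ is deleted, then $t$ and $s$ are both false. Either way the chair fails. So the problem is $\Pi_2^p$-hard.

### 4.4 The third level: PV-TP, MF with revoting

Given $\Phi(X,Y,Z)$, use all its candidates, including $r$. Let $A$ be the part of $X$ supported by $m$'s first ballot.

Both first-round elections use the relay clause. So, whatever the partition, the runoff candidates are $K\cup A\cup B$ for some $B\subseteq Y$. The chair can obtain any desired $B$ with the partition $(S_B+m,\ S-S_B)$.

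The runoff does not contain $r$, so it uses the test clause. Let $D$ be the part of $Z$ supported by $m$'s new ballot. By $(*)$, applied to $S=S_Y$, the sole winner is $p$ if $\Phi(A,B,D)$ is true, and $q$ otherwise. The manipulator can choose any $A$ and any $D$. Hence, with either goal, the chair can force success if and only if
$$\forall A\ \exists B\ \forall D\ \ \Phi(A,B,D).$$
So the problem is $\Pi_3^p$-hard. This completes the proof of Theorem 1. ∎

## 5. Partitioning candidates: proof of Theorem 2

### 5.1 The remaining upper bounds

Section 3 gives every upper bound except those for destructive control under MF with revoting. We show that revoting changes nothing there, so these problems are in $\Pi_2^p$. The idea is the one behind the equality of destructive PC and RPC in [HHM].

Success with revoting implies success without it, since the manipulators may keep their ballots.

Conversely, fix all first-round ballots $V$. Suppose that some partition makes the designated candidate $c$ lose without revoting. Then $c$ is eliminated in a first-round election, or is not a winner of the runoff. Let $C'$ be the candidate set of the election where this happens. Since $c$ does not survive $(C',V)$, the partition $(C',C\setminus C')$ eliminates $c$ before any revote.

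### 5.2 Second-level hardness

Use $\mathcal E$ and the instance of Section 4.2. We check the two parts of the lemma.

(a) The partition $(K\cup B,\ Y\setminus B)$ eliminates $q$ in the first round, which settles destructive control. In RPC, the second part has no winner, so $p$ is alone in the runoff and wins.

For constructive PC, use $(Y\setminus B,\ K\cup B)$ instead. The runoff is on $K\cup B$, so (a) holds with $D$ read from $m$'s runoff ballot. This suffices for CF, for CF with revoting, and for MF without revoting.

(b) Let $B$ be the set of members of $Y$ in the part containing $t$. Only $p$ and $q$ can ever win. So any election held that contains $K$ is either the first-round election containing $t$, or a PC runoff with $t\in C_2$. In both cases its members of $Y$ are exactly $B$.

If $m$ supports exactly $D$ and $\Phi(B,D)$ is false, then $q$ is therefore the sole winner of every election it enters. It reaches the runoff and is the sole winner there.

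This proves every $\Sigma_2^p$ and $\Pi_2^p$ lower bound in Theorem 2.

### 5.3 Third-level hardness

It remains to treat constructive PC-TE, PC-TP and RPC-TP under MF with revoting. We make the chair copy the manipulator's first assignment into the partition, and let the first round check the copy.

Given $\varphi(X,Y,Z)$, use the candidates $p$, $r$, the variables, and a set of copies $X'=\{x':x\in X\}$. Names and $N_1$ are as before. Define an easy system $\mathcal F$ as follows.

> If $r\in C$, nobody wins provided that $X'\subseteq C$ and
> $$X\setminus C=\{x\in X:\text{some ballot ranks }x'\text{ above }r\}.$$
> Otherwise $r$ is the sole winner.
>
> If $r\notin C$, all of $C$ wins provided that $\{p\}\cup Z\subseteq C$ and $\varphi(X\cap C,\ Y\cap C,\ Z\cap N_1)$ is true. Otherwise nobody wins.

The designated candidate is $p$, and the only voter is a manipulator $m$. Let $A$ be the set of those $x\in X$ for which $m$'s first ballot ranks $x'$ above $r$. The manipulator can choose any $A$.

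Suppose that some $B\subseteq Y$ satisfies $\forall D\ \varphi(A,B,D)$. The chair takes $C_2=\{p\}\cup A\cup B\cup Z$ and puts all other candidates in $C_1$. The election on $C_1$ has no winner. In an election on $C_2$, everyone wins, however $m$ votes. So in all three problems the runoff is on $C_2$, and $p$ wins it.

Suppose instead that no such $B$ exists, and consider any partition. If $r$ reaches the runoff, then $p$ loses. Otherwise $r$ is eliminated in a first-round election with no winners. The other part $C'$ then satisfies $X\cap C'=A$, and the runoff is on $C'$ or on the empty set. If the runoff does not contain $\{p\}\cup Z$, then $p$ loses. If it does, $m$ revotes to support a set $D\subseteq Z$ for which $\varphi(A,\,Y\cap C',\,D)$ is false, and again $p$ loses.

So the chair can force success if and only if $\forall A\,\exists B\,\forall D\ \varphi(A,B,D)$. All three problems are $\Pi_3^p$-hard.

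Finally, we combine $\mathcal E$ and $\mathcal F$, in the manner of the hybrid systems of [HHR09]. Add a tag bit to each candidate's name. Run $\mathcal E$ if all tags are $0$, run $\mathcal F$ if all tags are $1$, and elect nobody otherwise. This system is easy, and every reduction above applies to it once the names are tagged. This completes the proof of Theorem 2. ∎
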